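\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\env}{/\!/}
\newcommand{\hU}{\hat{U}}
\newcommand{\bR}{\bar{R}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}_{H,X,\Omega}}
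\newcommand{\eps}{\epsilon}

\title{Kempf--Ness functions and moment maps for non-reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a complex linear algebraic group with internally graded unipotent radical, acting linearly on a smooth projective variety $X$. When the linearisation is well-adapted and semistability coincides with stability, B\'erczi and Kirwan identified the non-reductive GIT quotient $X\env H$ with the quotient of the zero set of a moment map by a maximal compact subgroup. We give a short proof of their theorem. The Kempf--Ness function of a stable point is proper, and completing a square shows that each of its critical points is a nondegenerate minimum, so it has exactly one. The quotient is constructed along the way, and no result of non-reductive GIT is assumed.
\end{abstract}

\maketitle

\section{Introduction}

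The purpose of this paper is to give a short, self-contained proof of the theorem of B\'erczi and Kirwan \cite[Theorem 1.1]{BK} which describes non-reductive GIT quotients by moment maps. That theorem underlies their formulas for cohomology rings and intersection pairings, and through these their work on hyperbolicity \cite{BKhyp}.

For a reductive group $G$ with maximal compact subgroup $K$, the corresponding statement $\mu^{-1}(0)/K\cong X\env G$ is classical \cite{KN,Kirwan,Ness}. Kempf and Ness observed that the zeros of $\mu$ on the orbit of $[v]$ are the critical points of $g\mapsto\|gv\|^2$. This function is convex along the geodesics of $K\backslash G$, which gives uniqueness of the critical point when $[v]$ is stable. For non-reductive groups the convexity is lost. We will see that it survives at the critical points themselves, and that this is enough.

Let $V=\CC^{n+1}$, and let $H=U\rtimes R\leqslant\GL(V)$ have unipotent radical $U$ and Levi subgroup $R$. Suppose that $U$ is \emph{internally graded} by $\lambda:\CC^*\to Z(R)$, meaning that all weights of $\lambda$ on $\lieu=\Lie U$ are positive. Put $\hU=U\rtimes\lambda(\CC^*)$ and $\bR=H/\hU$. Let $X\subseteq\PP(V)$ be a smooth irreducible $H$-invariant projective variety, and let $L=\OO_X(1)$. We never use faithfulness of the action on $V$, so we may assume that $X$ spans $\PP(V)$. Let $\omega_{\min}$ be the least weight of $\lambda$ on $V$, and write $v=\sum_{j\ge0}v_j$, where $v_j$ lies in the weight space $V_j$ of weight $\omega_{\min}+j$. The sets called $Z_{\min}(X)$ and $X^0_{\min}$ in \cite{BK} are
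\[
Z=X\cap\PP(V_0),\qquad X^0=\{[v]\in X: v_0\ne0\}.
\]
They are related by the map $p:X^0\to Z$ given by $p[v]=[v_0]=\lim_{t\to0}\lambda(t)[v]$.

Fix a rational character $\theta$ of $H$ with $\theta(\lambda(t))=t$. For rational $\eps\ge0$ let $L_\eps$ be the linearisation twisted by $\chi_\eps=(\omega_{\min}+\eps)\theta$, so that the weight of $\lambda$ on $V_j$ becomes $j-\eps$. It is \emph{well-adapted} when $\eps>0$ is sufficiently small. Since $\lambda$ acts trivially on $L_0|_Z$, there are stable and semistable loci $Z^s\subseteq Z^{ss}$ for $\bR$. \emph{Semistability coincides with stability in the strong sense} \cite[Definition 4.27]{BK} if
\begin{equation}\label{hyp}\tag{$*$}
\Stab_U(z)=\{1\}\ \text{ for all } z\in Z,\qquad\text{and}\qquad Z^{ss}=Z^s\neq\emptyset .
\end{equation}
The quotients $X\env\hU$ and $X\env H$ are obtained by applying $\Proj$ to the algebras of invariant sections of powers of $L_\eps$. We will show that the first is a projective geometric quotient of $X^0\setminus UZ$. By definition, $X^{s,H}_{\min+}$ and $X^{ss,H}_{\min+}$ are the preimages in $X^0\setminus UZ$ of the stable and semistable loci for $\bR$ on $X\env\hU$.

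Choose a Hermitian inner product on $V$, linear in the second variable, whose unitary group $K$ meets $H$ in a maximal compact subgroup $Q$. Let $\omega$ be its Fubini--Study form. The set $\Omega=\{(h^{-1}Kh,h^*\omega):h\in H\}$ is an \emph{$H$-equivariant K\"ahler structure}. Omitting a constant factor $1/2\pi i$, define $\mu=\mu^H_{(K,\omega)}:X\to\lieh^*$ and the \emph{$\Omega$-moment map} $\mm:\Omega\times X\to\lieh^*$ by
\begin{equation}\label{mu}
\begin{aligned}
\mu([v])\cdot a&=\frac{\langle v,av\rangle}{\|v\|^2}-d\chi_\eps(a),\\
\mm(h^{-1}Kh,h^*\omega,x)\cdot a&=\mu(hx)\cdot\Ad(h)a
\end{aligned}
\end{equation}
for $a\in\lieh=\Lie H$. As in the reductive case, $\mu$ takes values in the real subspace of forms which are imaginary on $\lieq=\Lie Q$, and regular values are understood with respect to this target.

\begin{theorem}[\textbf{Moment map description}, {\cite[Theorem 1.1]{BK}}]\label{thm:main}
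Assume \eqref{hyp}, fix $\Omega$, and let $\eps>0$ be rational and sufficiently small. For any $(K,\omega)\in\Omega$ put $Q=K\cap H$ and $M=(\mu^H_{(K,\omega)})^{-1}(0)$. Then
\begin{enumerate}[(i)]
\item $X^{s,H}_{\min+}=X^{ss,H}_{\min+}=\{x\in X:0\in\mm(\Omega\times\{x\})\}=HM$;
\item $0$ is a regular value of $\mu^H_{(K,\omega)}$;
\item the action map $H\times_QM\to X^{s,H}_{\min+}$ is a diffeomorphism, and the inclusion of $M$ induces a diffeomorphism of orbifolds
\[
M/Q\longrightarrow X^{s,H}_{\min+}/H=X\env H .
\]
\end{enumerate}
\end{theorem}

As in \cite[\S5.4]{BK}, the bound on $\eps$ depends on $\Omega$. Example \ref{ex} shows that this cannot be avoided.

The only earlier proof we know is the original one; see \cite[\S6.4]{Hoskins} for a survey of the result. It establishes three slice theorems in turn, for $U$, $\hU$ and $H$ \cite[\S5.3]{BK}. These rest on Morse--Bott estimates near $Z$ which are uniform in $\eps$, a monotonicity argument along one-parameter subgroups, Jordan decompositions, and a reduction to tori of rank two. An open-and-closed argument then finishes the proof, assuming that $M\neq\emptyset$.

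Here all of $H$ is treated at once. The equation $\mu(x)\cdot[s,b]=0$, for $s\in i\lieq$ and $b\in\lieu$, lets us complete a square in the Hessian of the Kempf--Ness function. Positivity then follows from the inequality $\|bv\|>2\|b^*v\|$, which is obvious on $Z$ and so holds nearby. Finally, a proper positive function on a connected manifold whose critical points are all nondegenerate minima has exactly one critical point. This gives existence and uniqueness together, so nonemptiness of $M$ need not be assumed.

The existence of the quotient is the $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK2,BDHK0}, which is reproved under \eqref{hyp} in \cite[\S4.3]{BK}. Other proofs and generalisations are due to Qiao \cite{Qiao}, Modin \cite{Modin}, Hamilton, Hoskins and Jackson \cite{HHJ}, and Cooper and Modin \cite{CM}. We include a proof so that the argument is complete. Its plan, which is to find local slices for $U$ and then take a relative $\Proj$ over $Z$, is that of \cite{BK,Modin,HHJ}. We shorten it by writing the slices down as linear sections of $X$.

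The paper is arranged as follows. In \S\ref{sec:red} we state what is needed from reductive GIT, and in \S\ref{sec:nonred} we construct $X\env H$. In \S\ref{sec:moment} we study the Kempf--Ness function and prove Theorem \ref{thm:main}. Numbered references to \cite{BK} are to its arXiv version.

\section{Reductive GIT and moment maps}\label{sec:red}

Linearisations are allowed to be rational. Throughout, $k$ runs over the multiples of a sufficiently divisible positive integer; this affects neither $\Proj$ nor the common zeros of the invariants. Let a reductive group $G$ act on a projective variety $Y$ with an ample linearisation $B$. We use three classical facts.

\begin{enumerate}[(A)]
\item \cite[Chapter 1, \S4]{GIT} The scheme $Y\env G=\Proj\bigoplus_kH^0(Y,B^k)^G$ is projective, and $Y^{ss}$ is the set where some invariant of positive degree is nonzero. If $Y^{ss}=Y^s$, then $Y^s\to Y\env G$ is a geometric quotient and the stabilisers on $Y^s$ are finite.
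\item \cite[Chapter 2, \S1]{GIT} Fix a maximal torus $T$. Mumford's weight $w_B(y,\tau)$, for $\tau$ a one-parameter subgroup of $T$, is defined for any linearisation $B$, is additive in $B$, and commutes with pullback. For ample $B$, the function $w_B(y,\cdot)$ is the support function of a polytope, and only finitely many polytopes occur as $y$ varies. The point $y$ is semistable (respectively stable) if and only if $w_B(gy,\tau)\ge0$ (respectively $>0$) for all $g\in G$ and all nontrivial $\tau$.
\item \cite{KN,Kirwan,Ness} Zeros of the Fubini--Study moment map associated with $B$ are semistable.
\end{enumerate}

The next lemma is a case of a theorem of Reichstein \cite{Reichstein}.

\begin{lemma}\label{lem:rel}
Let $\pi:Y\to Z$ be an equivariant morphism of projective $G$-varieties. Let $A$ be an ample linearisation on $Z$ with $Z^{ss}=Z^s$, and let $N$ be a $\pi$-ample linearisation on $Y$. For small rational $\eps>0$ the linearisation $B_\eps=\pi^*A\otimes N^\eps$ is ample, and $Y^{ss}=Y^s=\pi^{-1}(Z^s)$.
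\end{lemma}

\begin{proof}
Ampleness is standard. Fix a norm on the cocharacters of $T$. We have
\[
w_{B_\eps}(y,\tau)=w_A(\pi(y),\tau)+\eps\,w_N(y,\tau).
\]
Applying (B) to $A$ and to one ample $B_\eps$ gives $|w_N(y,\tau)|\le C|\tau|$ for some $C>0$. As there are finitely many polytopes, there is also $c>0$ with the following properties. If $z$ is stable, then $w_A(gz,\tau)\ge c|\tau|$ for all $g$ and $\tau$. If $z$ is unstable, then $w_A(gz,\tau)\le-c|\tau|$ for some $g$ and some nontrivial $\tau$. When $\eps<c/C$ the term $\eps w_N$ changes none of these signs.
\end{proof}

\section{Non-reductive GIT}\label{sec:nonred}

Assume \eqref{hyp} from now on. Write $\lieu=\bigoplus_{j\ge1}\lieu_j$ for the weight decomposition, so that $\lieu_iV_j\subseteq V_{i+j}$. Thus $p$ is $U$-invariant and $R$-equivariant. If $bw=0$ with $b\in\lieu$ then $e^b$ fixes $w$, so \eqref{hyp} gives
\begin{equation}\label{inj}
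bw\ne0\qquad\text{for } [w]\in Z \text{ and } 0\ne b\in\lieu .
\end{equation}

\subsection{Slices for $U$}
We eliminate one weight at a time, as in the normal form arguments of Drinfeld and Sokolov \cite{DS}.

\begin{lemma}\label{lem:slice}
Each point of $Z$ has an affine open neighbourhood $O$ for which there is a closed, affine, $\lambda$-invariant subvariety $S\subseteq p^{-1}(O)$, containing $O$, such that the action map $U\times S\to p^{-1}(O)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $[w]\in Z$, and choose linear projections $P_j:V_j\to\lieu_jw$ for $j\ge1$. By \eqref{inj}, the maps
\[
\lieu_j\to\lieu_jw,\qquad b_j\mapsto P_j(b_jv_0),
\]
are isomorphisms when $v_0=w$. They remain so for $[v_0]$ in a neighbourhood $O=\{\sigma\ne0\}\subseteq Z$ of $[w]$, where $\sigma$ is a form of positive degree on $V_0$. The set $p^{-1}(O)=\{[v]\in X:\sigma(v_0)\ne0\}$ is affine. Put
\[
S=\{[v]\in p^{-1}(O):P_jv_j=0\text{ for all }j\ge1\}.
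\]
For $b=\sum b_j\in\lieu$, the component $(e^bv)_j$ is $b_jv_0$ plus an expression which is linear in $v$ and polynomial in $b_1,\dots,b_{j-1}$. So the equations $P_j(e^bv)_j=0$ determine $b_1,b_2,\dots$ successively and uniquely, as regular functions of $x=[v]\in p^{-1}(O)$. The inverse of the action map is $x\mapsto(e^{-b(x)},e^{b(x)}x)$.
\end{proof}

\subsection{The quotients by $\hU$ and by $H$}

\begin{proposition}\label{prop:quot}
For small rational $\eps>0$ the scheme $X\env\hU$ is a projective geometric quotient of $X^0\setminus UZ$. The loci $X^{s,H}_{\min+}$ and $X^{ss,H}_{\min+}$ both equal
\[
X^s:=p^{-1}(Z^s)\setminus UZ,
\]
which is the set where some $H$-invariant section of a positive power of $L_\eps$ is nonzero. The stabilisers in $H$ of points of $X^s$ are finite, and $X\env H$ is a projective geometric quotient of $X^s$.
\end{proposition}

\begin{proof}
Let $\cA=(p_*\OO_{X^0})^U=\bigoplus_{j\ge0}\cA_j$, where $\cA_j$ consists of the functions with $g(\lambda(t)x)=t^jg(x)$. By Lemma \ref{lem:slice}, $\cA(O)=\OO(S)$. This algebra is finitely generated, its part of degree zero is $\OO(O)$, and its elements of positive degree cut out $O$ in $S$. So $Y=\Proj_Z\cA$ is projective, with structure map $\pi:Y\to Z$. Over $O$, the natural map $X^0\setminus UZ\to Y$ is
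\[
U\times(S\setminus O)\longrightarrow(S\setminus O)/\lambda(\CC^*).
\]
Hence it is a geometric quotient by $\hU$, with finite stabilisers.

For sufficiently divisible $m>0$, the sheaf $\OO_Y(m)$ is a $\pi$-ample line bundle with $\pi_*\OO_Y(m)=\cA_m$. The action of $R$ on $\cA$, twisted by $m\theta$, makes it an $\bR$-linearisation; let $N$ be its formal $m$th root. Put $B_\eps=\pi^*(L_0|_Z)\otimes N^\eps$. On $X^0$ we have $L=p^*(L|_Z)$, so there are $\bR$-equivariant identifications
\[
H^0(Y,B_\eps^k)=H^0(Z,L^k\otimes\cA_{k\eps})=H^0(X^0,L_\eps^k)^{\hU}.
\]
An element of this space is a $U$-invariant regular function $F$ on the cone over $X^0$, homogeneous of degree $k$, with
\begin{equation}\label{scale}
F\Big(\sum t^jv_j\Big)=t^{k\eps}F(v).
\end{equation}
In particular $F$ vanishes on $Z$, and hence on $UZ$.

We extend $F$ to $X$ by bounding it, as in \cite{GS}. For a unit vector $v$ in the cone over $X^0$, put $r=\|v_0\|$ and $w=\sum r^{j-1}v_j$. Here we use any Hermitian norm for which the $V_j$ are orthogonal. Then $\|w_0\|=1$ and $\|w\|^2\le2$, so $w$ lies in a fixed compact subset of that cone. By \eqref{scale},
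\[
|F(v)|=r^{k(1-\eps)}|F(w)|\le C\|v_0\|^{k(1-\eps)}.
\]
Since $X$ is smooth and $\eps<1$, the section $F$ has no poles and extends by zero across $X\setminus X^0$. Therefore $H^0(X,L_\eps^k)^{\hU}=H^0(Y,B_\eps^k)$, and these sections vanish outside $X^0\setminus UZ$.

By Lemma \ref{lem:rel}, for small $\eps$ the bundle $B_\eps$ is ample and $Y^{ss}=Y^s=\pi^{-1}(Z^s)$. Thus $X\env\hU=Y$ and $X\env H=Y\env\bR$, and the remaining assertions follow from (A).
\end{proof}

\section{Moment maps and Kempf--Ness functions}\label{sec:moment}

By \eqref{mu}, the set $\{x:0\in\mm(\Omega\times\{x\})\}$ is $HM$, and changing the member of $\Omega$ replaces $(Q,M)$ by $(h^{-1}Qh,h^{-1}M)$ for some $h\in H$. So it suffices to treat one member of $\Omega$. Maximal compact subgroups of $H$ are conjugate, so we may assume that $R$ is the complexification of $Q$. Then $\lambda(S^1)\subseteq Q$, and the spaces $V_j$ are mutually orthogonal.

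The real vector space $E=i\lieq\oplus\lieu$ is a complement to $\lieq$ in $\lieh$. Taking real parts identifies the target of $\mu$ with the real dual $E^*$, and identifies $\mu$ with
\[
\nu=\re\mu|_E:X\to E^*.
\]

\subsection{The zero locus}
Write $b^*$ for the adjoint of $b\in\lieu$ acting on $V$.

\begin{lemma}\label{lem:zero}
For small $\eps>0$ we have $M\subseteq X^s$, and every $[v]\in M$ satisfies
\begin{equation}\label{dom}
\|bv\|>2\|b^*v\|\qquad\text{for all } 0\ne b\in\lieu .
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the set of points of $p^{-1}(Z^s)$ satisfying \eqref{dom}. It is open in the classical topology, because the unit sphere of $\lieu$ is compact. It contains $Z^s$, by \eqref{inj} and because $b^*$ lowers weights and so kills $V_0$.

Write $\mu=\mu_0-\eps\,d\theta$, where $\mu_0$ is the moment map for $L_0$, and let $\ell=d\lambda(1)\in\lieh$. Since $\mu_0([v])\cdot\ell=\sum j\|v_j\|^2/\|v\|^2$, the zeros of $\mu_0$ lie in $Z$. By (C) they lie in $Z^{ss}=Z^s$. So $\mu_0$ has no zeros on the compact set $X\setminus W$, and neither has $\mu$ when $\eps$ is small. Thus $M\subseteq W$.

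Finally, if $[v]\in uZ$ with $u\in U$, then $v$ is an eigenvector of $\Ad(u)\ell$ with eigenvalue $\omega_{\min}$. Hence $\mu([v])\cdot\Ad(u)\ell=-\eps\ne0$, and $M$ does not meet $UZ$.
\end{proof}

Fix $\eps$ for which Proposition \ref{prop:quot} and Lemma \ref{lem:zero} hold.

\subsection{The Kempf--Ness function}
Let $H$ act on $V$ by $h*v=|\chi_\eps(h)|^{-1}hv$. Then $a\in\lieh$ acts as $\tilde a=a-\re d\chi_\eps(a)$. This operator is Hermitian for $a\in i\lieq$, and it equals $a$ for $a\in\lieu$. The action of $Q$ is still unitary, so each $x=[v]\in X$ has a Kempf--Ness function
\[
\psi_v:Q\backslash H\to(0,\infty),\qquad\psi_v(h)=\|h*v\|^2 .
\]
The manifold $Q\backslash H$ is connected, since $H=Q\exp(i\lieq)U$. For $a\in E$ we have
\begin{equation}\label{first}
\frac{d}{dt}\psi_v(e^{ta}h)=2\,\psi_v(e^{ta}h)\;\nu(e^{ta}hx)\cdot a .
\end{equation}
So $Qh$ is a critical point of $\psi_v$ if and only if $hx\in M$.

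\begin{lemma}\label{lem:proper}
If $x=[v]\in X^s$, then the sublevel sets of $\psi_v$ are compact.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:quot} there is an $H$-invariant section $F$ of some $L_\eps^k$ with $F(v)\ne0$, and $F$ vanishes outside $X^s$. Invariance gives $|F(h*v)|=|F(v)|$. So the continuous function $f([w])=|F(w)|/\|w\|^k$ on $X$ satisfies
\[
f(hx)=|F(v)|\,\psi_v(h)^{-k/2}.
\]
An upper bound on $\psi_v(h)$ therefore confines $hx$ to a compact set $\{f\ge\delta\}\subseteq X^s$ with $\delta>0$. The orbit map $H\to X^s$ is proper, because $\Stab_H(x)$ is finite and $Hx$ is closed in $X^s$, being a fibre of the quotient map.
\end{proof}

The following computation is the heart of the proof.

\begin{lemma}[\textbf{Positivity of the Hessian}]\label{lem:hess}
If $x=[v]\in M$ and $0\ne a\in E$, then
\[
D(a):=\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}\psi_v(e^{ta})>0 .
\]
\end{lemma}

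\begin{proof}
Write $a=s+b$ with $s\in i\lieq$ and $b\in\lieu$. Since $\mu(x)=0$ and $d\chi_\eps$ vanishes on commutators, we have $\langle v,[\tilde s,b]v\rangle=0$. As $\tilde s$ is Hermitian, this says that
\begin{equation}\label{swap}
\langle\tilde sv,bv\rangle=\langle b^*v,\tilde sv\rangle .
\end{equation}
We expand $D(a)=\|\tilde av\|^2+\re\langle v,\tilde a^2v\rangle$, apply \eqref{swap}, and complete the square:
\begin{align*}
D(a)&=\re\langle2\tilde sv+bv+b^*v,\ \tilde sv+bv\rangle\\
&=2\|\tilde sv\|^2+4\re\langle b^*v,\tilde sv\rangle+\|bv\|^2+\re\langle b^*v,bv\rangle\\
&=2\|\tilde sv+b^*v\|^2+\|bv\|^2-2\|b^*v\|^2+\re\langle b^*v,bv\rangle\\
&\ge2\|\tilde sv+b^*v\|^2+\big(\|bv\|-2\|b^*v\|\big)\big(\|bv\|+\|b^*v\|\big).
\end{align*}
The last step is the Cauchy--Schwarz inequality. If $b\ne0$, the result is positive by \eqref{dom}. If $b=0$ then $s\ne0$, and $\tilde sv\ne0$ because $x\in X^s$ has finite stabiliser. So the result is again positive.
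\end{proof}

\begin{remark}
The mixed term $\re\langle\tilde sv,bv\rangle$ changes sign with $b$, so it has to be absorbed by the other terms. Identity \eqref{swap} does this by exchanging $bv$ for the small vector $b^*v$. It takes the place of the estimates in \cite[Lemma 5.28]{BK}.
\end{remark}

\begin{proposition}\label{prop:unique}
For each $x\in X^s$ there is exactly one coset $Qh$ with $hx\in M$.
\end{proposition}

\begin{proof}
Let $x=[v]$. We must show that $\psi_v$ has exactly one critical point. If $Qh$ is critical, then $a\mapsto Qe^ah$ for small $a\in E$ is a chart around it, and $\psi_v(e^ah)=\psi_{h*v}(e^a)$. By Lemma \ref{lem:hess}, applied to $h*v$, the point $Qh$ is a nondegenerate local minimum.

The rest is elementary Morse theory (cf.\ \cite[\S3]{Milnor}). Consider the downward gradient flow of $\psi_v$ for any Riemannian metric. By Lemma \ref{lem:proper}, every trajectory exists for all positive time and accumulates at a critical point. A nondegenerate minimum attracts a neighbourhood of itself, so the trajectory converges to that point. The basins of attraction of the critical points are therefore disjoint nonempty open sets covering $Q\backslash H$. This manifold is connected, so there is exactly one basin.
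\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:zero} and Proposition \ref{prop:unique} give $HM=X^s$. Together with Proposition \ref{prop:quot} and the observation opening this section, this proves (i).

Let $x=[v]\in M$, and write $a_x\in T_xX$ for the infinitesimal action of $a\in E$. Differentiating \eqref{first} at $t=0$ with $h=1$ gives
\[
\|v\|^2\,d\nu_x(a_x)\cdot a=D(a).
\]
By Lemma \ref{lem:hess}, the map $a\mapsto d\nu_x(a_x)$ from $E$ to $E^*$ is injective, hence bijective. This proves (ii). It also shows that $M$ is a compact submanifold of $X$, and that
\[
E\oplus T_xM\to T_xX,\qquad(a,\xi)\mapsto a_x+\xi,
\]
is an isomorphism.

This isomorphism is the derivative at $[1,x]$ of the action map $\Phi:H\times_QM\to X^s$. By equivariance, $\Phi$ is a local diffeomorphism everywhere. Its fibre over a point $y\in X^s$ is in bijection with the set of cosets $Qh$ with $hy\in M$, via $Qh\mapsto[h^{-1},hy]$. So $\Phi$ is bijective by Proposition \ref{prop:unique}, and hence is a diffeomorphism.

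It follows that $M/Q\to X^s/H=X\env H$ is a continuous bijection from a compact space to a Hausdorff space, and so is a homeomorphism. It also follows that $\Stab_Q(x)=\Stab_H(x)$ for $x\in M$; call this finite group $\Gamma$. If $\Sigma$ is a slice for $Q$ in $M$ at $x$, then $\Phi$ identifies $H\times_\Gamma\Sigma$ with an open subset of $X^s$, so $\Sigma$ is also a slice for $H$. Thus $\Sigma/\Gamma$ is an orbifold chart for both quotients. This proves (iii).\qed

\subsection{How small must $\eps$ be?}
Inequality \eqref{dom} can be made effective. Suppose that $U\ne\{1\}$, and let $\kappa\in(0,1]$ be the minimum of $\|bw\|$ over unit vectors $w$ with $[w]\in Z$ and elements $b\in\lieu$ of operator norm $1$. A unit vector $v$ with $[v]\in M$ has $\sum j\|v_j\|^2=\eps$, so $\|v-v_0\|\le\sqrt\eps$. For such $b$ and $v$, when $\eps<1$,
\[
\|b^*v\|\le\sqrt\eps,\qquad\|bv\|\ge\kappa\sqrt{1-\eps}-\sqrt\eps .
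\]
Hence \eqref{dom} holds on $M$ whenever $\eps<\kappa^2/10$. The order $\kappa^2$ cannot be improved.

\begin{example}\label{ex}
Let $H=\hU$ act on $X=\PP^2$ with $\lambda(t)=\mathrm{diag}(1,t,t^2)$. Let $\lieu$ be spanned by the operator $b$ given in an orthonormal basis by
\[
be_0=\kappa e_1,\qquad be_1=e_2,\qquad be_2=0,
\]
where $0<\kappa<1$. Varying $\kappa$ changes the inner product but not the isomorphism class of the action. Condition \eqref{hyp} holds, and $X\env H$ is a point. On unit vectors, $M$ is defined by
\[
|v_1|^2+2|v_2|^2=\eps,\qquad\kappa\bar v_1v_0+\bar v_2v_1=0 .
\]
For $0<\eps<1$ there are solutions with $v_1=0$. If $2\kappa^2/(1+\kappa^2)<\eps<1$, there are also real solutions with $v_1\ne0$, given by $v_2=-\kappa v_0$ and $v_0^2=(1-\eps)/(1-\kappa^2)$. Then $M/Q$ has at least two points, and the conclusion of Theorem \ref{thm:main} fails.
\end{example}

\begin{thebibliography}{99}

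\bibitem{BDHK2} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem{BDHK0} G. B\'erczi, B. Doran, T. Hawes and F. Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem{BK} G. B\'erczi and F. Kirwan, \emph{Moment maps and cohomology of non-reductive quotients}, Invent. Math. \textbf{235} (2024); arXiv:1909.11495.

\bibitem{BKhyp} G. B\'erczi and F. Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. \textbf{235} (2024); arXiv:1909.11417.

\bibitem{CM} G. Cooper and L. Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

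\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

\bibitem{HHJ} E. Hamilton, V. Hoskins and J. Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{Hoskins} V. Hoskins, \emph{Moduli spaces and geometric invariant theory: old and new perspectives}, arXiv:2302.14499.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kirwan} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{Milnor} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{Modin} L. Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

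\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Ness} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem{Qiao} Y. Qiao, \emph{GIT for $\hat U$-actions on algebraic $\mathbb C$-schemes}, arXiv:2204.13884.

\bibitem{Reichstein} Z. Reichstein, \emph{Stability and equivariant maps}, Invent. Math. \textbf{96} (1989), 349--383.

\end{thebibliography}

\end{document}
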